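\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{q}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\s}{\subseteq}
\newcommand{\bks}{\setminus}
\newcommand{\br}{\blacktriangleright}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\osq}{\mathord{\text{\setlength{\fboxsep}{1pt}\fbox{$\clubsuit$}}}}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
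\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\pred}{Pred}
\DeclareMathOperator{\av}{Av}

\begin{document}
\title[The Ostaszewski square and cardinal arithmetic]{The Ostaszewski square, and cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinot proved that, under certain instances of \gch, Jensen's $\square_\lambda$ implies the Ostaszewski square, and he asked whether these instances are necessary. We show that $2^\lambda=\lambda^+$ is enough for every uncountable $\lambda$. For regular $\lambda$, we replace it by a strictly weaker prediction principle, together with the necessary inequality $\lambda^{<\lambda}\le\lambda^+$.

We then show that this inequality alone is not enough, at any regular uncountable $\lambda$. Over $\square_\lambda$, the Ostaszewski square is independent of any admissible assignment of values to $\lambda^{<\lambda}$, $2^\lambda$ and $2^{\lambda^+}$ in which $\lambda^{<\lambda}\le\lambda^+<\cf(2^\lambda)$. In particular, it may fail when \gch\ holds below $\lambda$ and $2^\lambda<2^{\lambda^+}$.
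\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Background and results}
Let $\lambda$ be an uncountable cardinal. A \emph{$\square_\lambda$-sequence} attaches to each limit ordinal $\alpha<\lambda^+$ a club $C_\alpha\s\alpha$ of order-type at most $\lambda$, in such a way that $C_\delta=C_\alpha\cap\delta$ whenever $\delta$ is an accumulation point of $C_\alpha$. In \cite{rinot}, Rinot built a guessing device into the non-accumulation points of such a sequence.

\begin{defn}[Rinot]\label{osq}
The \emph{Ostaszewski square}, $\osq_\lambda$, states that some $\square_\lambda$-sequence has the following property. Given unbounded sets $A_j\s\lambda^+$ for $j<\lambda$, a club $D\s\lambda^+$ and a limit $\theta<\lambda$, one can find $\alpha$ with $\otp(C_\alpha)=\theta$ such that, for each $j<\theta$:
\begin{enumerate}
\item[(a)] $C_\alpha(j+1)\in A_j$;
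\item[(b)] $D$ meets the open interval $(C_\alpha(j),C_\alpha(j+1))$.
\end{enumerate}
\end{defn}

The main theorem of that paper is the following.

\begin{thm}[{Rinot, \cite[Theorem B]{rinot}}]\label{old}
Assume $\square_\lambda$ and $2^\lambda=\lambda^+$, where $\lambda$ is uncountable. If $\lambda$ is a successor cardinal, assume also that $\lambda^{<\lambda}=\lambda$. Then $\osq_\lambda$ holds.
\end{thm}

For singular $\lambda$, Rinot proved the converse too. For regular $\lambda$, his Question~2 asks whether $\osq_\lambda$ implies $2^\lambda=\lambda^+$, and whether it implies $\lambda^{<\lambda}=\lambda$ when $\lambda$ is a successor.

Later work obtained stronger guessing at singular cardinals \cite{inside}, and guessing from weaker squares \cite{higher}. The closest to our topic is that of Brodsky and Rinot \cite{micro}. From $\square_\lambda$ and $2^\lambda=\lambda^+$ alone they obtain, for each cardinal $\theta<\lambda$, a $\square_\lambda$-sequence that guesses any $\theta$ many unbounded sets on cofinally many blocks of consecutive points. All of these results keep the hypothesis $2^\lambda=\lambda^+$. Our purpose is to find out what happens without it.

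We first isolate the part of $2^\lambda=\lambda^+$ that the construction needs. Adapting a term of Blass \cite{blass}, call a function $\pi:{}^{<\lambda}\lambda^+\to\lambda^+$ a \emph{predictor}, and say that it \emph{predicts $f:\lambda\to\lambda^+$ at $\tau$} if $\pi(f\res\tau)=f(\tau)$.

\begin{defn}\label{pred}
For a regular uncountable $\lambda$, $\pred_\lambda$ states that there are predictors $\langle\pi_\beta\mid\beta<\lambda^+\rangle$ and a $\s$-increasing sequence $\langle W_\beta\mid\beta<\lambda^+\rangle$ with union ${}^\lambda\lambda^+$, such that the following holds. Whenever $a\in[\lambda^+]^{<\lambda}$ and $f_\beta\in W_\beta$ for all $\beta\in a$, there is a single $\tau<\lambda$ such that $\pi_\beta$ predicts $f_\beta$ at $\tau$ for all $\beta\in a$.
\end{defn}

For $w:\lambda\to\lambda$, a \emph{$w$-slalom} is a function $\phi:\lambda\to\mathcal P(\lambda)$ with $|\phi(\iota)|\le|w(\iota)|$ for all $\iota$. Let $\mathfrak d_w(\in^*)$ be the least size of a family of $w$-slaloms such that every $f:\lambda\to\lambda$ satisfies $f(\iota)\in\phi(\iota)$ for some $\phi$ in the family and all large $\iota$; see \cite{cichon}.

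\begin{THMA}
For an uncountable cardinal $\lambda$, $\square_\lambda$ implies $\osq_\lambda$ in each of the following cases:
\begin{enumerate}
\item $2^\lambda=\lambda^+$;
\item $\lambda$ is regular, $\lambda^{<\lambda}\le\lambda^+$, and $\pred_\lambda$ holds;
\item $\lambda$ is weakly inaccessible, $\lambda^{<\lambda}\le\lambda^+$, and $\mathfrak d_w(\in^*)=\lambda^+$ for some $w:\lambda\to\lambda$.
\end{enumerate}
Conversely, $\osq_\lambda$ implies $\lambda^{<\lambda}\le\lambda^+$.
\end{THMA}

\begin{note}
Clause (1) removes the second hypothesis of Theorem \ref{old}, and is close to the results of \cite{micro}. The main point is Clause (2), from which (3) and the regular case of (1) are derived. It puts no bound on $2^\lambda$: over any model of $\lambda^{<\lambda}=\lambda$, adding $\lambda^+$ Cohen subsets of $\lambda$ forces $\pred_\lambda$.
\end{note}

Theorem A suggests that $\osq_\lambda$ might simply be equivalent to the conjunction of $\square_\lambda$ and $\lambda^{<\lambda}\le\lambda^+$. This is true for singular $\lambda$, where the inequality is equivalent to $2^\lambda=\lambda^+$. We refute it at every regular $\lambda$. Recall that $\clubsuit(S)$, for a set $S$ of limit ordinals below $\lambda^+$, provides cofinal sets $L_\delta\s\delta$ for $\delta\in S$ such that every unbounded subset of $\lambda^+$ contains one of them. A witness to $\osq_\lambda$ yields $\clubsuit(S)$ for the non-reflecting set $S=\{\alpha\mid\otp(C_\alpha)=\omega\}$.

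\begin{THMB}
Assume \gch. Let $\lambda$ be regular and uncountable, and let $\mu\le\nu$ be cardinals of cofinality greater than $\lambda^+$. There is a cofinality-preserving forcing extension, with no new sequences of ordinals of length less than $\lambda$, in which:
\begin{enumerate}
\item $2^\lambda=\mu$ and $2^{\lambda^+}=\nu$;
\item $\clubsuit(S)$ fails for every $S\s E^{\lambda^+}_{<\lambda}$ that reflects at no ordinal of cofinality $\lambda$.
\end{enumerate}
Moreover, Clause (2) remains true in every further $\lambda$-cc extension.
\end{THMB}

\begin{note}
By Shelah \cite{diamonds}, if $2^\lambda=\lambda^+$ then $\diamondsuit(S)$ holds for every stationary $S\s E^{\lambda^+}_{<\lambda}$. Theorem B shows that not even $\clubsuit(S)$ survives when this hypothesis is replaced by $\lambda^{<\lambda}=\lambda$ and $2^\lambda<2^{\lambda^+}$.
\end{note}

Together, the two theorems give the following.

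\begin{THMC}
Assume \gch\ and $\square_\lambda$, where $\lambda$ is regular and uncountable. Let $\chi\in\{\lambda,\lambda^+\}$, and let $\mu\le\nu$ be cardinals of cofinality greater than $\lambda^+$. There are two cofinality-preserving forcing extensions that satisfy
$$\square_\lambda,\qquad\lambda^{<\lambda}=\chi,\qquad 2^\lambda=\mu,\qquad 2^{\lambda^+}=\nu,$$
such that $\osq_\lambda$ holds in one and fails in the other.
\end{THMC}

So both parts of Rinot's Question 2 have a negative answer, at every cardinal for which they were asked. In the presence of $\square_\lambda$, the picture is now as follows.
\begin{itemize}
\item If $2^\lambda=\lambda^+$, then $\osq_\lambda$ holds.
\item If $\lambda^{<\lambda}>\lambda^+$, then $\osq_\lambda$ fails.
\item If $\lambda^{<\lambda}\le\lambda^+<\cf(2^\lambda)$, then the values of $\lambda^{<\lambda}$, $2^\lambda$ and $2^{\lambda^+}$ do not decide $\osq_\lambda$.
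\end{itemize}
One configuration is left: $\lambda^{<\lambda}\le\lambda^+$, and $2^\lambda$ is a singular cardinal of cofinality $\lambda^+$. There we know that $\osq_\lambda$ can hold, but not whether it can fail.

\subsection*{Organization of this paper}
Section 2 gives three sufficient conditions for $\pred_\lambda$, and Section 3 derives the Ostaszewski square from it. Section 4 presents an iteration that destroys guessing sequences without adding short sequences. Section 5 shows how one step of this iteration can destroy $2^{\lambda^+}$ of them, which is what allows $2^\lambda<2^{\lambda^+}$. Theorems A--C are deduced in Section 6, and Section 7 contains remarks and questions.

Besides textbook facts about forcing, the only result used without proof is the singular case of Theorem \ref{old}.

\subsection*{Notation and conventions}
Unless stated otherwise, $\lambda$ is regular and uncountable, and $\kappa:=\lambda^+$. A set is \emph{small} if it has size less than $\lambda$. Note that $\lambda^{<\lambda}\le\kappa$ implies $\kappa^{<\lambda}=\kappa$. Limit ordinals are nonzero. For a set of ordinals $C$, we write $C(j)$ for its $j$th element and $\acc(C)$ for $\{\delta\in C\mid\sup(C\cap\delta)=\delta>0\}$. The set of limit ordinals below $\kappa$ of cofinality less than $\lambda$ is $E^\kappa_{<\lambda}$. A set $S$ \emph{reflects at} $\gamma$ if $S\cap\gamma$ is stationary in $\gamma$.

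A poset is \emph{distributive} if every small family of dense open sets has dense intersection. Such a poset adds no small sets of ground model elements.

\section{Predictors}
We begin with the rule of following the first hypothesis that has not yet been refuted, as in Hardin and Taylor \cite{ht}. Let $I\s\lambda$ be an interval, and let $\langle h_\epsilon\mid\epsilon<\epsilon^*\rangle$ be a list of functions from $I$ to $\kappa$. A predictor $\pi$ \emph{follows the list on $I$} if, for all $\tau\in I$ and $s\in{}^\tau\kappa$, we have $\pi(s)=h_\epsilon(\tau)$ for the least $\epsilon$ such that $h_\epsilon$ agrees with $s$ on $I\cap\tau$, provided that there is one.

\begin{lemma}\label{errors}
If $\pi$ follows the list on $I$ and $f\res I=h_\epsilon$, then there are at most $|\epsilon|$ many $\tau\in I$ at which $\pi$ does not predict $f$.
\end{lemma}
\begin{proof}
An error at $\tau$ comes from some $\epsilon'<\epsilon$ with $h_{\epsilon'}(\tau)\neq f(\tau)$. This $\epsilon'$ is not used again after $\tau$.
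\end{proof}

\begin{prop}\label{fromch}
If $2^\lambda=\kappa$, then $\pred_\lambda$ holds.
\end{prop}
\begin{proof}
Write ${}^\lambda\kappa$ as an increasing union of sets $W_\beta$, $\beta<\kappa$, each of size at most $\lambda$. Let $\pi_\beta$ follow, on $I=\lambda$, a list of $W_\beta$ of length at most $\lambda$. On any member of $W_\beta$, the set of errors of $\pi_\beta$ is small. As $\lambda$ is regular, fewer than $\lambda$ such sets do not cover $\lambda$.
\end{proof}

\begin{prop}\label{fromslalom}
If $\lambda$ is weakly inaccessible, $\lambda^{<\lambda}\le\kappa$, and $\mathfrak d_w(\in^*)=\kappa$ for some $w$, then $\pred_\lambda$ holds.
\end{prop}
\begin{proof}
Partition $\lambda$ into consecutive small intervals $\langle I_\iota\mid\iota<\lambda\rangle$ with $|I_\iota|>|\iota|+|w(\iota)|+\aleph_0$. Identify each ${}^{I_\iota}\kappa$ with $\kappa$. For $f\in{}^\lambda\kappa$, the map $\iota\mapsto f\res I_\iota$ then becomes a function from $\lambda$ into some $\gamma<\kappa$. Take a witness to $\mathfrak d_w(\in^*)=\kappa$, and push it forward by one surjection $\lambda\to\gamma$ for each nonzero $\gamma<\kappa$. This gives $\langle\phi_\epsilon\mid\epsilon<\kappa\rangle$ such that:
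\begin{itemize}
\item $\phi_\epsilon(\iota)$ is a subset of ${}^{I_\iota}\kappa$ of size at most $|w(\iota)|$;
\item each $f\in{}^\lambda\kappa$ is \emph{captured} by some $\phi_\epsilon$, that is, $f\res I_\iota\in\phi_\epsilon(\iota)$ for all large $\iota$.
\end{itemize}
Let $W_\beta$ consist of the functions captured by some $\phi_\epsilon$ with $\epsilon\le\beta$. Fix a surjection $\psi_\beta:\lambda\to\beta+1$, and let $\pi_\beta$ follow on each $I_\iota$ an injective list of $Y_{\beta,\iota}:=\bigcup_{j<\iota}\phi_{\psi_\beta(j)}(\iota)$.

Given a small $a$ and $f_\beta\in W_\beta$ for $\beta\in a$, pick $\iota\ge|a|$ so large that $f_\beta\res I_\iota\in Y_{\beta,\iota}$ for all $\beta\in a$. By Lemma \ref{errors}, the total number of errors in $I_\iota$ is at most $|a|\cdot|\iota|\cdot|w(\iota)|<|I_\iota|$.
\end{proof}

The next proposition has two precedents. Shelah \cite{sh98} showed that a $\clubsuit$-sequence on $\omega_2$ can survive the addition of many Cohen subsets of $\omega_1$, and in \cite{micro} a Cohen subset of $\lambda$ is used to improve guessing over a model of $2^\lambda=\lambda^+$.

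\begin{prop}\label{fromcohen}
Suppose that $\lambda^{<\lambda}=\lambda$, and that $\mathbb R$ is a (possibly trivial) $\lambda$-cc poset of size at most $\kappa$. Then $\add(\lambda,\kappa)\times\mathbb R$ forces $\pred_\lambda$.
\end{prop}
\begin{proof}
For $\lambda\le\beta<\kappa$ and $\tau<\lambda$, the set $[{}^{\tau+1}\beta]^{<\lambda}$ has size $\lambda$. So we may regard $\add(\lambda,\kappa)$ as adding, by small conditions, functions $\langle g_\beta\mid\lambda\le\beta<\kappa\rangle$ on $\lambda$ with $g_\beta(\tau)\in[{}^{\tau+1}\beta]^{<\lambda}$. Let $M$ be the extension, and put
$$M_\beta:=V[\langle g_\epsilon\mid\lambda\le\epsilon<\beta\rangle],\qquad U_\beta:={}^\lambda\beta\cap M_\beta.$$
By the $\kappa$-cc, the sets $U_\beta$ increase to ${}^\lambda\kappa\cap M$.

\begin{claim}\label{cohenclaim}
In $M$, let $b\s[\lambda,\kappa)$ be small, and let $\mathcal F_\beta\s U_\beta$ be small for each $\beta\in b$. Then for cofinally many $\tau<\lambda$,
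$$g_\beta(\tau)=\{F\res(\tau+1)\mid F\in\mathcal F_\beta\}\quad\text{for all }\beta\in b.$$
\end{claim}
\begin{proof}
By closure, $b\in V$ and $\mathcal F_\beta\in M_\beta$, and $V$ contains a sequence of names $\langle\dot{\mathcal F}_\beta\mid\beta\in b\rangle$ in which $\dot{\mathcal F}_\beta$ uses only coordinates below $\beta$. Given a condition, take any $\tau$ above all the arguments that it mentions. Go through $b$ in increasing order, taking unions at limits. At $\beta$, first extend the coordinates below $\beta$ to decide the right-hand side. The value $g_\beta(\tau)$ is still undetermined, so set it as required.
\end{proof}

By Easton's lemma, $\mathbb R$ is $\lambda$-cc in $M$. So $M$ has a list $\langle\dot\sigma_\epsilon\mid\epsilon<\kappa\rangle$ of all nice $\mathbb R$-names for ordinals below $\kappa$. Let $H$ be $\mathbb R$-generic over $M$, and work in $M[H]$. For a sequence $t$ of ordinals below $\kappa$, let $t^H$ be the sequence $\tau\mapsto(\dot\sigma_{t(\tau)})^H$. Put $W_\beta:=\{F^H\mid F\in U_\beta\}$ for $\beta\ge\lambda$, and $W_\beta:=\emptyset$ for $\beta<\lambda$. These sets increase to ${}^\lambda\kappa$. For $\beta\ge\lambda$ and $s\in{}^\tau\kappa$, if some $t\in g_\beta(\tau)$ satisfies $t^H\res\tau=s$, then choose one and put $\pi_\beta(s):=t^H(\tau)$. In all other cases, put $\pi_\beta(s):=0$.

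Let $a\s[\lambda,\kappa)$ be small, and let $f_\beta=F_\beta^H$ with $F_\beta\in U_\beta$, for $\beta\in a$. By the $\lambda$-cc, there are $b\supseteq a$ and $\langle\mathcal F_\beta\mid\beta\in b\rangle$ in $M$, as in Claim \ref{cohenclaim}, with $F_\beta\in\mathcal F_\beta$ for all $\beta\in a$. Take $\tau$ as in the claim, and so large that for all $\beta\in a$ and $F\in\mathcal F_\beta$, if $F^H\res\tau=f_\beta\res\tau$ then $F^H=f_\beta$. Then $\pi_\beta$ predicts $f_\beta$ at $\tau$ for all $\beta\in a$.
\end{proof}

\section{From predictors to the Ostaszewski square}
The first lemma is stated without proof in \cite[\S6]{rinot}. We prove it by Shelah's club-guessing method \cite{cardarith}.

\begin{lemma}\label{cg}
If $\square_\lambda$ holds, then there is a $\square_\lambda$-sequence such that, for every club $D\s\kappa$ and every limit $\theta<\lambda$, one of its terms is a subset of $D$ of order-type $\theta$.
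\end{lemma}
\begin{proof}
Fix a $\square_\lambda$-sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$. For a club $E\s\kappa$, put
$$C^E_\alpha:=\begin{cases}\{\max(E\cap(\beta+1))\mid\beta\in C_\alpha\bks\min(E)\},&\alpha\in\acc(E),\\
C_\alpha\bks\sup(E\cap\alpha),&\text{otherwise.}\end{cases}$$
This is again a $\square_\lambda$-sequence. Indeed, let $\delta<\alpha$ be a limit point of $C^E_\alpha$. In the first case, $\delta\in\acc(E)\cap\acc(C_\alpha)$. In the second, $\delta\in\acc(C_\alpha)$ and $\sup(E\cap\delta)=\sup(E\cap\alpha)<\delta$. In both, $\delta\in C^E_\alpha$ and $C^E_\delta=C^E_\alpha\cap\delta$.

Call $E$ \emph{$\theta$-good} if for every club $D$ there is $\alpha\in\acc(E)$ with $C^E_\alpha\s D$ and $\otp(C^E_\alpha)\ge\theta$.

\begin{claim}
For every limit $\theta<\lambda$, there is a $\theta$-good club.
\end{claim}
\begin{proof}
Otherwise, there is a decreasing sequence of clubs $\langle E_i\mid i<\lambda\rangle$ such that $E_{i+1}$ witnesses that $E_i$ is not $\theta$-good. Let $E$ be its intersection, pick $\gamma\in\acc(E)$ of cofinality $\lambda$, and let $\alpha$ be the $\theta$th element of $C_\gamma\cap E$. Then $\alpha\in\acc(E)$, the set $C_\alpha=C_\gamma\cap\alpha$ is small, and each $C^{E_i}_\alpha$ contains the set $C_\alpha\cap E$, which has order-type $\theta$.

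For each $\beta\in C_\alpha$, as $i$ grows, $E_i\cap(\beta+1)$ is either eventually empty or has an eventually constant maximum. As $C_\alpha$ is small, there is $i<\lambda$ with $C^{E_i}_\alpha=C^{E_{i+1}}_\alpha\s E_{i+1}$, contrary to the choice of $E_{i+1}$.
\end{proof}

A subclub $E'$ of a $\theta$-good club $E$ is $\theta$-good, since $\alpha\in\acc(E)$ and $C^E_\alpha\s E'$ imply $\alpha\in\acc(E')$ and $C^{E'}_\alpha=C^E_\alpha$. Hence one club $E$ is $\theta$-good for all limit $\theta<\lambda$. The sequence $\langle C^E_\alpha\mid\alpha\in\acc(\kappa)\rangle$ is as required, because by coherence a term of order-type greater than $\theta$ may be cut at its $\theta$th element.
\end{proof}

Next, as in \cite{ass} and \cite{rinot}, we use order-types to split the sequence into pieces that can be modified independently. Write $\theta_i$ for the ordinal power $\omega^{i+1}$.

\begin{lemma}\label{pieces}
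If $\square_\lambda$ holds, then there are a $\square_\lambda$-sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ and a map $h:\acc(\kappa)\to\lambda+1$ such that:
\begin{enumerate}
\item if $\delta\in\acc(C_\alpha)$, then $h(\delta)=h(\alpha)$;
\item if $h(\alpha)=i<\lambda$, then $\otp(C_\alpha)\le\theta_i$;
\item for every $i<\lambda$ and every club $D\s\kappa$, some $\alpha$ satisfies $h(\alpha)=i$, $\otp(C_\alpha)=\theta_i$ and $C_\alpha\s D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle C'_\alpha\mid\alpha\in\acc(\kappa)\rangle$ be given by Lemma \ref{cg}. Fix $\alpha$, and put $\epsilon:=\otp(C'_\alpha)$. Exactly one of the following cases applies.

$\br$ If $\omega^i<\epsilon\le\omega^{i+1}$ for some $i<\lambda$, let $C_\alpha:=\{C'_\alpha(j)\mid\omega^i\le j<\epsilon\}$ and $h(\alpha):=i$.

$\br$ If $\epsilon=\omega^i$ for a limit $i\le\lambda$, let $C_\alpha:=\{C'_\alpha(\omega^j)\mid j<i\}$ and $h(\alpha):=\lambda$.

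If $\delta\in\acc(C_\alpha)$, then $C'_\delta=C'_\alpha\cap\delta$, so $\delta$ falls under the same case as $\alpha$, with the same value of $h$. This gives coherence and (1). Clause (2) is clear. For (3), take $\alpha$ with $C'_\alpha\s D$ and $\otp(C'_\alpha)=\theta_i$.
\end{proof}

\begin{thm}\label{positive}
If $\square_\lambda$ and $\pred_\lambda$ hold and $\lambda^{<\lambda}\le\kappa$, then $\osq_\lambda$ holds.
\end{thm}
\begin{proof}
Fix $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ and $h$ as in Lemma \ref{pieces}. For $i<\lambda$, put $Z_i:={}^{\theta_i}\kappa$ and $T_i:=\{\alpha\mid h(\alpha)=i,\ \otp(C_\alpha)=\theta_i\}$.

\begin{claim}\label{phi}
For each $i<\lambda$ there is $\varphi_i:\kappa\times\kappa\to Z_i$ such that, for every $F:\kappa\to Z_i$ and every club $D\s\kappa$, some $\alpha\in T_i$ satisfies $C_\alpha\s D$ and
$$\varphi_i(C_\alpha(j),C_\alpha(j+1))=F(C_\alpha(j))\quad\text{for all }j<\theta_i.$$
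\end{claim}
\begin{proof}
Since $|Z_i|=\kappa$, we may fix $\pi_\beta$ and $W_\beta$ as in Definition \ref{pred} for functions with values in $Z_i$. Assume that the claim fails. As in \cite{diamonds}, we collect $\lambda$ counterexamples. By recursion on $\tau<\lambda$, define
$$\varphi^\tau(\eta,\beta):=\pi_\beta(\langle F_\sigma(\eta)\mid\sigma<\tau\rangle),$$
and let $(F_\tau,D_\tau)$ witness that $\varphi^\tau$ is not as required.

For $\eta<\kappa$, put $f^\eta:=\langle F_\tau(\eta)\mid\tau<\lambda\rangle$. Let $D\s\bigcap_{\tau<\lambda}D_\tau$ be a club such that $f^\eta\in W_\beta$ whenever $\eta<\beta\in D$. Pick $\alpha\in T_i$ with $C_\alpha\s D$. By $\pred_\lambda$, there is $\tau$ such that $\pi_{C_\alpha(j+1)}$ predicts $f^{C_\alpha(j)}$ at $\tau$ for all $j<\theta_i$. This says that $\varphi^\tau(C_\alpha(j),C_\alpha(j+1))=F_\tau(C_\alpha(j))$ for all $j<\theta_i$. As $C_\alpha\s D_\tau$, this contradicts the choice of $(F_\tau,D_\tau)$.
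\end{proof}

If $h(\alpha)=\lambda$, put $C^\bullet_\alpha:=C_\alpha$. If $h(\alpha)=i<\lambda$, obtain $C^\bullet_\alpha$ from $C_\alpha$ as follows. For each $j<\otp(C_\alpha)$, replace $C_\alpha(j+1)$ by the ordinal
$$\varphi_i(C_\alpha(j),C_\alpha(j+1))(j),$$
provided that it lies in the interval $(C_\alpha(j),C_\alpha(j+1))$. Then $C^\bullet_\alpha$ is a club in $\alpha$, with the same order-type and the same accumulation points as $C_\alpha$. By Lemma \ref{pieces}(1), the new sequence is coherent.

Let $\langle A_j\mid j<\lambda\rangle$, $D$ and $\theta$ be as in Definition \ref{osq}, and pick $i<\lambda$ with $\theta<\theta_i$. Choose $F:\kappa\to Z_i$ so that $F(\eta)(j)$ is an element of $A_j$ above $\min(D\bks(\eta+1))$. Let $D'$ be the club of all limit $\beta$ such that $F(\eta)(j)<\beta$ for all $\eta<\beta$ and $j<\theta_i$. Take $\alpha\in T_i$ as in Claim \ref{phi} for $F$ and $D'$. For every $j<\theta_i$, we get $C^\bullet_\alpha(j+1)=F(C_\alpha(j))(j)\in A_j$, and
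$$C^\bullet_\alpha(j)\le C_\alpha(j)<\min(D\bks(C_\alpha(j)+1))<C^\bullet_\alpha(j+1).$$
Thus $C^\bullet_\delta$, for $\delta:=C^\bullet_\alpha(\theta)$, has order-type $\theta$ and satisfies (a) and (b).
\end{proof}

The arithmetic hypothesis of Theorem \ref{positive} is necessary. This is seen by a simpler form of the coding that \cite{rinot} uses for singular cardinals.

\begin{prop}\label{necessary}
For any uncountable cardinal $\lambda$, $\osq_\lambda$ implies $\lambda^{<\lambda}\le\lambda^+$.
\end{prop}
\begin{proof}
Fix $c:\lambda^+\to\lambda$ with unbounded fibers. Given a limit $\theta<\lambda$ and $x:\theta\to\lambda$, apply Definition \ref{osq} with $A_j:=c^{-1}\{x(j)\}$ for $j<\theta$. The resulting $\alpha<\lambda^+$ determines $x$, since $x(j)=c(C_\alpha(j+1))$.
\end{proof}

\section{Avoiding sparse families}
Let $\mathcal L$ be the collection of all small nonempty subsets of $\kappa$ that have no maximum. For $B\in\mathcal L$, a set $X$ is \emph{bounded in $B$} if $\sup(X\cap B)<\sup(B)$, and is \emph{cofinal in $B$} otherwise.

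\begin{defn}
Let $\mathcal B\s\mathcal L$.
\begin{enumerate}
\item An \emph{envelope for $\mathcal B$ on $\gamma$} is a map $f:\gamma\to[\gamma]^{<\lambda}$ such that, for every $B\in\mathcal B$ with $B\s\gamma$, we have $B\s f(y)$ for all large enough $y\in B$.
\item $\mathcal B$ is \emph{sparse} if it has an envelope on every $\gamma<\kappa$.
\item $X$ \emph{avoids} $\mathcal B$ if $X$ is bounded in every $B\in\mathcal B$.
\end{enumerate}
$\av_\lambda$ states that every sparse family is avoided by some unbounded subset of $\kappa$.
\end{defn}

An envelope on $\gamma$ induces one on every smaller ordinal. If all members of $\mathcal B$ are subsets of $\gamma$, it also induces one on every larger ordinal.

\begin{lemma}\label{nonrefl}
Suppose that $S\s\acc(\kappa)$ reflects at no ordinal of cofinality $\lambda$, and that $B_\delta$ is a small cofinal subset of $\delta$ for each $\delta\in S$. Then $\{B_\delta\mid\delta\in S\}$ is sparse.
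\end{lemma}
\begin{proof}
We find an envelope $f_\gamma$ on $\gamma$ by induction. At a successor, extend the previous envelope by the value $\emptyset$. At a limit $\gamma$, pick a club $c\s\gamma$ such that $c\cap S$ is small: if $\cf(\gamma)<\lambda$ take $c$ small, and otherwise take $c$ disjoint from $S$. For $y<\gamma$, put $y':=\min(c\bks(y+1))$ and
$$f_\gamma(y):=f_{y'}(y)\cup\bigcup\{B_\delta\mid\delta\in S\cap(c\cup\{\gamma\})\}.$$
The second term takes care of all $\delta\in c\cup\{\gamma\}$. If $\delta\in(S\cap\gamma)\bks c$, then $y'=\min(c\bks\delta)$ for all large $y<\delta$, so the first term takes care of $\delta$.
\end{proof}

\begin{cor}\label{noclub}
Assume $\av_\lambda$. In every $\lambda$-cc extension, $\clubsuit(S)$ fails for every $S\s E^\kappa_{<\lambda}$ that reflects at no ordinal of cofinality $\lambda$.
\end{cor}
\begin{proof}
Let $p$ force that $\dot S$ is such a set, and that $\dot L_\delta$ is a cofinal subset of $\delta$ for each $\delta\in\dot S$. By thinning out, we may assume that each $\dot L_\delta$ is small. Let $S'$ be the set of all $\delta$ that some extension of $p$ forces into $\dot S$. For $\delta\in S'$, let $B_\delta$ be the set of all $y$ such that some extension of $p$ forces ``$\delta\in\dot S$ and $y\in\dot L_\delta$''. By the $\lambda$-cc, $B_\delta$ is small.

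If $\cf(\gamma)=\lambda$, then, again by the $\lambda$-cc, there is a ground model club in $\gamma$ that $p$ forces to miss $\dot S$. This club misses $S'$. By Lemma \ref{nonrefl}, some unbounded $X$ avoids $\{B_\delta\mid\delta\in S'\}$. Then $p$ forces that $X$ contains no $\dot L_\delta$.
\end{proof}

For the rest of this section, assume $\lambda^{<\lambda}=\lambda$. We shall add avoiding sets by small approximations. At $\omega_1$, the analogous task can be carried out without adding reals, using properness \cite{at}. The posets below need not be countably closed, and their distributivity will come from their subposets of size $\lambda$.

A \emph{code} over a poset $P$ is a set $K\s P\times\mathcal L$. For $G\s P$, put
$$K[G]:=\{B\mid(r,B)\in K\text{ for some }r\in G\}.$$
The code is \emph{sparse} if $P$ forces that $K[\dot G]$ is sparse. For a partial function $p:\alpha\times\kappa\to2$, let $p\res\xi$ be its restriction to $\xi\times\kappa$, let $\supp(p)$ be the projection of its domain to $\alpha$, and put $x^p_\xi:=\{y\mid p(\xi,y)=1\}$.

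\begin{defn}\label{iteration}
An \emph{avoiding iteration} is a sequence $\langle P_\alpha,K_\xi\mid\alpha\le\mu,\ \xi<\mu\rangle$ in which each $K_\xi$ is a sparse code over $P_\xi$, and $P_\alpha$ consists of all small partial functions $p:\alpha\times\kappa\to2$ such that:
\begin{itemize}
\item[$(\star)$] if $\xi<\alpha$, $(r,B)\in K_\xi$ and $p\cup r$ is a function, then $x^p_\xi$ is bounded in $B$.
\end{itemize}
The order is reverse inclusion.
\end{defn}

Fix such an iteration, and a large regular $\Theta$. Call $N\prec H(\Theta)$ \emph{suitable} if the iteration belongs to $N$, $\lambda\s N$, $|N|=\lambda$ and ${}^{<\lambda}N\s N$. Every element of $H(\Theta)$ belongs to a suitable model.

\begin{lemma}\label{basic}
Let $\alpha\le\mu$.
\begin{enumerate}
\item A small partial function $p:\alpha\times\kappa\to2$ is in $P_\alpha$ iff $p\res(\xi+1)\in P_{\xi+1}$ for all $\xi\in\supp(p)$.
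\item If $p,q\in P_\alpha$ and $p\cup q$ is a function, then $p\cup q\in P_\alpha$.
\item Extending a condition by a small number of $0$'s and finitely many $1$'s yields a condition.
\item $P_\alpha$ is $\kappa$-cc, and $P_\xi$ is a complete subposet of it for all $\xi<\alpha$.
\item If $N$ is suitable and $p\in P_\alpha$, then $p\cap N\in P_\alpha\cap N$. Any $r\in P_\alpha\cap N$ that is compatible with $p\cap N$ is compatible with $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The instance of $(\star)$ at $\xi$ depends only on $p\res(\xi+1)$, and is trivial if $x^p_\xi$ is empty. This gives (1). Clauses (2) and (3) hold because the sets bounded in $B$ form an ideal that contains the finite sets. Clause (4) follows from (1), (2) and the $\Delta$-system lemma.

For (5), note that $p\cap N\in N$. Any condition $r\in N$ is a subset of $N$, so $p\cup r$ is a function iff $(p\cap N)\cup r$ is. If $p\cap N$ violated $(\star)$, there would be a witness $(\xi,r,B)$ in $N$, and the same triple would show that $p$ violates $(\star)$.
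\end{proof}

\begin{defn}
A \emph{tactic} for $R=P_\alpha\cap N$ assigns to each $p\in R$ a dense open set $\mathcal D(p)\s R$, so that the following holds. If $\theta<\lambda$ is a limit ordinal, and $\langle p_i\mid i<\theta\rangle$ is a $\s$-increasing sequence in $R$ with $p_{i+1}\in\mathcal D(p_i)$ for all $i$, then $\bigcup_{i<\theta}p_i\in R$.
\end{defn}

A poset with a tactic is clearly distributive.

\begin{thm}\label{tactic}
For every $\alpha\le\mu$ and every suitable $N$ with $\alpha\in N$, the poset $P_\alpha\cap N$ has a tactic. Consequently, $P_\alpha$ is distributive.
\end{thm}
\begin{proof}
The second statement follows from the first: put a given condition and a given small family of dense open sets into a suitable $N$, and use elementarity. We prove the first statement by induction on $\alpha$, for all $N$ at once. The case $\alpha=0$ is trivial.

\medskip
$\br$ Suppose that $\alpha=\xi+1$. Put $R:=P_\xi\cap N$ and $\gamma:=N\cap\kappa$, and fix a tactic $\mathcal D_\xi$ for $R$. We know that $P_\xi$ adds an envelope on $\gamma$. The key point is that $R$ already adds one.

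\begin{claim}\label{local}
If $G$ is $R$-generic, then in $V[G]$ the family $K_\xi[G]$ has an envelope on $\gamma$.
\end{claim}
\begin{proof}
In $V$, fix a $P_\xi$-name $\dot f$ for an envelope on $\gamma$ for the family coded by $K_\xi$. Take a suitable $N'$ with $N,\dot f\in N'$, so that $N\s N'$. By the induction hypothesis, $R':=P_\xi\cap N'$ has a tactic $\mathcal D'$. Enumerate $\gamma$ as $\{y_i\mid i<\lambda\}$. As $P_\xi$ is distributive, elementarity shows that the conditions deciding $\dot f(y_i)$ are dense in $R'$.

In $V[G]$, put $Q:=\{q\in R'\mid q\cap N\in G\}$. If $E\in V$ is dense in $R'$, then every $q\in Q$ has an extension in $E\cap Q$. Indeed, any $r\in R$ extending $q\cap N$ is compatible with $q$, and an extension $q'\in E$ of $q\cup r$ satisfies $q'\cap N\supseteq r$. So $\{q'\cap N\mid q\s q'\in E\}$ is dense in $R$ below $q\cap N$, and it meets $G$.

Now build, in $V[G]$, a $\s$-increasing continuous sequence $\langle q_i\mid i<\lambda\rangle$ in $Q$ such that $q_{i+1}$ lies in $\mathcal D'(q_i)$ and decides $\dot f(y_i)$. At a limit $i$, the sequence built so far lies in $V$, because $R$ is distributive. Hence its union $q_i$ is in $R'$. Moreover, $q_i\cap N$ is a member of $R$ contained in $\bigcup G$. It is thus compatible with every member of $G$, and so it belongs to $G$. Therefore $q_i\in Q$.

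Let $f(y_i)$ be the value that $q_{i+1}$ gives to $\dot f(y_i)$. Suppose that $(r,B)\in K_\xi$, $r\in G$ and $B\s\gamma$. As $B$ is small, some $q_i$ decides $\dot f\res B$. By Lemma \ref{basic}(5), $q_i\cup r\in P_\xi$. This condition forces that $B$ is in the family for which $\dot f$ is an envelope. Hence $B\s f(y)$ for all large $y\in B$.
\end{proof}

Let $\dot g$ be an $R$-name for an envelope as in Claim \ref{local}. For $p\in P_\alpha\cap N$, let $\mathcal D(p)$ be the set of all $q\in P_\alpha\cap N$ such that $q\res\xi\in\mathcal D_\xi(p\res\xi)$ and
$$q\res\xi\Vdash_R\{\xi\}\times\dot g(y)\s\dom(\check q)\quad\text{for all }y\in x^p_\xi.$$
This set is open. To extend a given condition into it, first extend below $\xi$ so as to enter $\mathcal D_\xi(p\res\xi)$ and to decide $\dot g\res x^p_\xi$, and then add $0$'s at coordinate $\xi$.

Let $\langle p_i\mid i<\theta\rangle$ be as in the definition of a tactic, and let $p$ be its union. Then $p\in N$ and $p\res\xi\in R$. Suppose that $(\star)$ fails at $\xi$. By elementarity, there is $(r,B)\in K_\xi\cap N$ such that $p\cup r$ is a function and $x^p_\xi$ is cofinal in $B$. Note that $B\s\gamma$. Let $G$ be $R$-generic with $(p\res\xi)\cup r\in G$. Then $B\in K_\xi[G]$, so there is $y\in x^p_\xi\cap B$ with $B\s\dot g^G(y)$. Pick $i$ with $y\in x^{p_i}_\xi$. As $p_{i+1}\in\mathcal D(p_i)$, we have $\{\xi\}\times B\s\dom(p_{i+1})$. Hence $x^{p_{i+1}}_\xi\cap B=x^p_\xi\cap B$, and $p_{i+1}$ already violates $(\star)$. This is a contradiction.

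\medskip
$\br$ Suppose that $\alpha$ is a limit. For $\zeta\in N\cap\alpha$, fix a tactic $\mathcal D_\zeta$ for $P_\zeta\cap N$. For $p\in P_\alpha\cap N$, let $\mathcal D(p)$ be the set of all $q\in P_\alpha\cap N$ such that
$$q\res(\xi+1)\in\mathcal D_{\xi+1}(p\res(\xi+1))\quad\text{for all }\xi\in\supp(p).$$
This set is open. If a sequence obeys $\mathcal D$ and $\xi$ is in the support of its union, then the restriction to $\xi+1$ of a tail of the sequence obeys $\mathcal D_{\xi+1}$. So the union is a condition, by Lemma \ref{basic}(1).

It remains to show that $\mathcal D(p)$ is dense. Let $\langle\zeta_i\mid i<\theta\rangle$ be the increasing enumeration of $\{\xi+1\mid\xi\in\supp(p)\}$. Given $q_0\in P_\alpha\cap N$, we build a $\s$-increasing continuous sequence $\langle q_i\mid i\le\theta\rangle$ in $P_\alpha\cap N$. Obtain $q_{i+1}$ by extending $q_i$ only on $\zeta_i\times\kappa$, so that
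$$q_{i+1}\res\zeta_j\in\mathcal D_{\zeta_j}(p\res\zeta_j)\cap\mathcal D_{\zeta_j}(q_i\res\zeta_j)\quad\text{for all }j\le i.$$
This is possible, since each requirement defines a dense open subset of the distributive poset $P_{\zeta_i}\cap N$. At a limit $i$, put $\zeta:=\sup_{j<i}\zeta_j$. For each $j<i$, the tactic $\mathcal D_{\zeta_j}$ ensures that $q_i\res\zeta_j$ is a condition. Hence so is $q_i\res\zeta$, and so is $q_i=(q_i\res\zeta)\cup q_0$. Finally, $q_\theta\in\mathcal D(p)$.
\end{proof}

\begin{cor}\label{generic}
$P_\mu$ preserves cofinalities. Let $G$ be $P_\mu$-generic, and put $X_\xi:=\bigcup_{p\in G}x^p_\xi$. Then $X_\xi$ avoids $K_\xi[G]$, and has unbounded intersection with every unbounded subset of $\kappa$ from the ground model. The sets $X_\xi\cap\lambda$, $\xi<\mu$, are pairwise distinct.
\end{cor}
\begin{proof}
$P_\mu$ is distributive and $\kappa$-cc. If $(r,B)\in K_\xi$ and $r\in G$, then by Lemma \ref{basic}(3) some $p\in G$ has $\{\xi\}\times B\s\dom(p)$. So $X_\xi\cap B=x^p_\xi\cap B$, and $(\star)$ applies. The remaining statements also follow from Lemma \ref{basic}(3), by density.
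\end{proof}

\section{Many families in a single step}
Ordinary bookkeeping would now give $\av_\lambda$ in a model of $2^\lambda=2^\kappa$. To separate these two cardinals, we must handle $2^\kappa$ families in fewer than $2^\kappa$ steps. We do so by a preparatory forcing that adds no subsets of $\lambda$. It restricts each family to a generic unbounded set, in such a way that the union of all the restricted families is still sparse.

Throughout this section, assume the following:
\begin{itemize}
\item $\lambda^{<\lambda}=\lambda$, $2^\lambda=\kappa$ and $2^\kappa=\nu$;
\item $\mu\le\nu$ is a cardinal with $\mu^\lambda=\mu$ and $\cf(\mu)>\kappa$;
\item $u_\xi\in[\xi]^{\le\kappa}$ for each $\xi<\mu$, and every member of $[\mu]^{\le\kappa}$ is contained in $u_\xi$ for cofinally many $\xi$.
\end{itemize}

We first describe one step. Suppose that $P_\xi$ is the last poset of an avoiding iteration of length $\xi<\mu$. Call a code $J$ over $P_\xi$ \emph{narrow} if $\supp(r)\s u_\xi$ for all $(r,B)\in J$, and each $B$ is paired with at most $\lambda$ conditions. In this case, for $\gamma<\kappa$, the set
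$$J|\gamma:=\{(r,B)\in J\mid B\s\gamma\}$$
has size at most $\lambda$. All narrow codes are subsets of one set of size $\kappa$. So we may list the narrow sparse codes, with repetitions, as $\langle J_\zeta\mid\zeta<\nu\rangle$. For a partial function $z:\nu\to\mathcal P(\kappa)$, put
$$\tr(z):=\{(r,B\cap z(\zeta))\mid\zeta\in\dom(z),\ (r,B)\in J_\zeta,\ z(\zeta)\text{ is cofinal in }B\}.$$

\begin{defn}
$\mathbb Q_\xi$ consists of all triples $(\gamma,k,z)$ such that:
\begin{enumerate}
\item $\gamma<\kappa$, and $k$ is a narrow sparse code with $k=k|\gamma$;
\item $z$ is a function from a member of $[\nu]^{\le\lambda}$ to $\mathcal P(\gamma)$;
\item $\tr(z)\s k$.
\end{enumerate}
A condition $(\gamma',k',z')$ extends $(\gamma,k,z)$ if:
\begin{enumerate}
\item[(4)] $\gamma'\ge\gamma$, $k'|\gamma=k$ and $\dom(z')\supseteq\dom(z)$;
\item[(5)] $z'(\zeta)\cap\gamma=z(\zeta)$ for all $\zeta\in\dom(z)$;
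\item[(6)] the sets $z'(\zeta)\bks\gamma$, for $\zeta\in\dom(z)$, are pairwise disjoint.
\end{enumerate}
\end{defn}

Clause (6) is the usual device for adding almost disjoint sets, as in \cite{baumgartner}. The weakest condition is $(0,\emptyset,\emptyset)$.

Let $\langle(\gamma_i,k_i,z_i)\mid i<\theta\rangle$ be a decreasing sequence of limit length $\theta<\kappa$. Its \emph{canonical limit} is $(\gamma,k,z)$, where $\gamma:=\sup_i\gamma_i$, the function $z$ is the pointwise union of the $z_i$, and $k:=\bigcup_ik_i\cup\tr(z)$. The sequence is \emph{continuous} if each of its terms of limit index is the canonical limit of the earlier terms.

\begin{lemma}\label{limit}
The canonical limit of a continuous decreasing sequence is a condition, and a lower bound for the sequence. If $\theta=\lambda$, then $k=\bigcup_{i<\theta}k_i$.
\end{lemma}
\begin{proof}
We first check that $k|\gamma_i=k_i$. Let $(r,B\cap z(\zeta))\in\tr(z)$ be such that $B\cap z(\zeta)\s\gamma_i$. Pick $j\ge i$ with $\zeta\in\dom(z_j)$. Then $B\cap z(\zeta)=B\cap z_j(\zeta)$, so the pair lies in $k_j|\gamma_i=k_i$. If $\theta=\lambda$, then every small subset of $\gamma$ is contained in some $\gamma_i$, and the last statement follows.

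Clearly $k$ is narrow, and (2)--(6) hold. It remains to show that $k$ is sparse. Write $(\gamma_\theta,k_\theta,z_\theta):=(\gamma,k,z)$, and let $G$ be $P_\xi$-generic. In the extension, choose envelopes $f_i$ for $k_i[G]$ on $\gamma_i$, for $i<\theta$, and envelopes $g_\zeta$ for $J_\zeta[G]$ on $\gamma$, for $\zeta\in\dom(z)$. Put $f(y):=f_0(y)$ for $y<\gamma_0$. For $y\in[\gamma_i,\gamma_{i+1})$, put
$$f(y):=f_{i+1}(y)\cup\bigcup\{g_\zeta(y)\mid\zeta\in\dom(z_i),\ y\in z(\zeta)\}.$$
By continuity, $f$ is defined on all of $\gamma$. By (6), at most one $\zeta$ contributes to $f(y)$, so $f(y)$ is small.

Let $(r,B')\in k$ with $r\in G$, and let $i\le\theta$ be least with $(r,B')\in k_i$.

$\br$ If $i=0$, then $f$ agrees with $f_0$ on $B'$.

$\br$ If $i=j+1$, then $B'\not\s\gamma_j$, so a tail of $B'$ lies in $[\gamma_j,\gamma_{j+1})$. On this tail, $f(y)\supseteq f_{j+1}(y)$.

$\br$ If $i$ is a limit, then $B'=B\cap z_i(\zeta)$ is cofinal in $B$, for some $j<i$, $\zeta\in\dom(z_j)$ and $(r,B)\in J_\zeta$. Again $B'\not\s\gamma_j$. For $y\in B'\bks\gamma_j$ we have $f(y)\supseteq g_\zeta(y)$, and $g_\zeta(y)\supseteq B$ for all large $y\in B$.

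In each case, $B'\s f(y)$ for all large $y\in B'$.
\end{proof}

Given a $\mathbb Q_\xi$-generic filter, let $K_\xi$ be the union of the codes $k$ that occur in it, and let $Z_{\xi,\zeta}$ be the union of the sets $z(\zeta)$.

\begin{lemma}\label{onestep}
$K_\xi$ is a sparse code over $P_\xi$, and each $Z_{\xi,\zeta}$ is unbounded in $\kappa$. If $(r,B)\in J_\zeta$ and $Z_{\xi,\zeta}$ is cofinal in $B$, then $(r,B\cap Z_{\xi,\zeta})\in K_\xi$.
\end{lemma}
\begin{proof}
By Lemma \ref{limit}, $\mathbb Q_\xi$ adds no $\lambda$-sequences of ordinals. We may add any $\zeta$ to the domain of $z$, with the value $\emptyset$. We may also add to $z(\zeta)$ a single ordinal $y\ge\gamma$, and replace $\gamma$ by $y+1$. Neither move changes $\tr(z)$, so $k$ may be kept. Thus, for all $\zeta<\nu$ and $\beta<\kappa$, the filter contains some $(\gamma,k,z)$ in which $z(\zeta)$ has an element above $\beta$. For this condition, $K_\xi|\gamma=k$ and $Z_{\xi,\zeta}\cap\gamma=z(\zeta)$. All three statements follow.
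\end{proof}

Now define an iteration $\langle\mathbb A_\alpha,\dot{\mathbb Q}_\xi\mid\alpha\le\mu,\ \xi<\mu\rangle$ with supports of size at most $\lambda$. In $V^{\mathbb A_\xi}$, the generic codes $\langle K_\eta\mid\eta<\xi\rangle$ determine $P_\xi$ by Definition \ref{iteration}, and $\mathbb Q_\xi$ is defined from $P_\xi$ as above.

The next lemma, which is proved along with the recursion, shows that $\mathbb Q_\xi$ is well defined at each stage. As no small sets are added, $(\star)$ defines the same poset $P_\xi$ in all later models. A sparse code remains sparse in those models, since a filter that is generic over the larger model is generic over the smaller one. So $\langle P_\alpha,K_\xi\mid\alpha\le\mu,\ \xi<\mu\rangle$ is an avoiding iteration in $V^{\mathbb A_\mu}$.

\begin{lemma}\label{prep}
For every $\alpha\le\mu$, $\mathbb A_\alpha$ adds no $\lambda$-sequences of ordinals, is $\kappa^+$-cc, and forces $2^\kappa=\nu$.
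\end{lemma}
\begin{proof}
Define canonical limits in $\mathbb A_\alpha$ coordinatewise, using names. By Lemma \ref{limit} and induction on the coordinates, a continuous decreasing sequence of limit length less than $\kappa$ has its canonical limit as a lower bound. Hence any $\lambda$ dense open subsets of $\mathbb A_\alpha$ have dense intersection. In particular, every member of $\mathbb Q_\xi$, for $\xi<\alpha$, belongs to $V$.

Call $a\in\mathbb A_\alpha$ \emph{determined} if each $a(\xi)$ is a check name.

\begin{claim}
The determined conditions are dense.
\end{claim}
\begin{proof}
Given $a_0$, build a continuous decreasing sequence $\langle a_i\mid i\le\lambda\rangle$ such that $a_{i+1}\res\xi$ decides $a_i(\xi)$ for every $\xi$ in the support of $a_i$. Each step meets at most $\lambda$ dense open sets. By the last statement of Lemma \ref{limit}, $a_\lambda\res\xi$ forces that $a_\lambda(\xi)$ is obtained from the decided values just by taking unions. This triple can be computed in $V$. So $a_\lambda$ is equivalent to a determined condition.
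\end{proof}

Represent a determined condition $a$ by a partial function on $\alpha\cup(\alpha\times\nu)$ of size at most $\lambda$. If $\xi$ is in the support and $a(\xi)=(\gamma,k,z)$, this function sends $\xi$ to $(\gamma,k)$, and sends $(\xi,\zeta)$ to $z(\zeta)$ for $\zeta\in\dom(z)$. Since $|u_\xi|\le\kappa$ and $\kappa^\lambda=\kappa$, each argument has at most $\kappa$ possible values.

By the $\Delta$-system lemma, among any $\kappa^+$ determined conditions there are two that are represented by compatible functions. The union of these functions represents a common extension, by induction on the coordinates. Indeed, at a common coordinate the two triples have the form $(\gamma,k,z)$ and $(\gamma,k,z')$, and $(\gamma,k,z\cup z')$ is a condition that extends both.

Finally, there are at most $\nu^\lambda=\nu$ determined conditions, and hence at most $\nu^\kappa=\nu$ nice names for subsets of $\kappa$.
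\end{proof}

\begin{thm}\label{negative}
$\mathbb A_\mu*\dot P_\mu$ preserves cofinalities, adds no small sets of ordinals, and forces $\av_\lambda$, $2^\lambda=\mu$ and $2^\kappa=\nu$.
\end{thm}
\begin{proof}
Let $H*G$ be generic, and let $H_\xi$ be the restriction of $H$ to $\mathbb A_\xi$. The preservation statements follow from Lemma \ref{prep}, and from Theorem \ref{tactic} and Corollary \ref{generic} applied in $V[H]$. In $V[H]$, the poset $P_\mu$ is $\kappa$-cc and has size $\mu$, while $\mu^\lambda=\mu$ and $\mu^\kappa=\nu$. Counting nice names gives $2^\lambda\le\mu$ and $2^\kappa=\nu$ in $V[H][G]$. By Corollary \ref{generic}, $2^\lambda\ge\mu$.

Let $\mathcal B\in V[H][G]$ be sparse. In $V[H]$, fix a $P_\mu$-name $\dot{\mathcal B}$ for it that the empty condition forces to be sparse. For each $B\in\mathcal L$, pair $B$ with the members of a maximal antichain among the conditions that force $B\in\dot{\mathcal B}$. This gives a code $J$ for $\dot{\mathcal B}$. Fix also, for each $\gamma<\kappa$, a nice name $\dot f_\gamma$ for an envelope for $\dot{\mathcal B}$ on $\gamma$.

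The code $J$ and the sequence $\langle\dot f_\gamma\mid\gamma<\kappa\rangle$ are given by a subset of $V$ of size at most $\kappa$. Since $\mathbb A_\mu$ is $\kappa^+$-cc and $\cf(\mu)>\kappa$, they belong to $V[H_\xi]$ for all large $\xi<\mu$. Choose such a $\xi$ for which $u_\xi$ contains the supports of all the conditions that they mention.

In $V[H_\xi]$, $J$ is a narrow code over $P_\xi$. It is also sparse there. Otherwise, some $r\in P_\xi$ forces over $V[H_\xi]$ that some $\dot f_\gamma$ is not an envelope for the family coded by $J$. A $P_\mu$-generic filter over $V[H]$ that contains $r$ restricts to a $P_\xi$-generic filter over $V[H_\xi]$, and this contradicts the choice of $\dot f_\gamma$.

So $J$ is listed at stage $\xi$, say as $J_\zeta$. Put $X:=X_\xi\cap Z_{\xi,\zeta}$, which is unbounded by Corollary \ref{generic}. Let $B\in\mathcal B$. If $Z_{\xi,\zeta}$ is bounded in $B$, then so is $X$. Otherwise, $B\cap Z_{\xi,\zeta}\in K_\xi[G]$ by Lemma \ref{onestep}, and $X_\xi$ is bounded in this set. So again $X$ is bounded in $B$. Thus $X$ avoids $\mathcal B$.
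\end{proof}

\section{Assembling the pieces}
\begin{proof}[Proof of Theorem A]
Clause (2) is Theorem \ref{positive}. Clause (3) follows from (2) by Proposition \ref{fromslalom}. For regular $\lambda$, Clause (1) follows from (2) by Proposition \ref{fromch}, and for singular $\lambda$ it is Theorem \ref{old}. The last statement is Proposition \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \gch, $\mu^\kappa=\mu$. List $[\mu]^{\le\kappa}$ as $\langle v_\xi\mid\xi<\mu\rangle$, with each set occurring cofinally often, and put $u_\xi:=v_\xi\cap\xi$. Force with $\add(\kappa,\nu)$. This preserves cofinalities, adds no $\lambda$-sequences of ordinals, and makes $2^\kappa=\nu$. By the $\kappa^+$-cc, each new member of $[\mu]^{\le\kappa}$ is covered by an old one, which is bounded in $\mu$. So the assumptions of Section 5 hold. Now apply Theorem \ref{negative} and Corollary \ref{noclub}.
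\end{proof}

\begin{proof}[Proof of Theorem C]
Let $V_1$ be the extension given by Theorem B. It satisfies $\lambda^{<\lambda}=\lambda$. In $V_1$, let $\mathbb R$ be trivial if $\chi=\lambda$, and let $\mathbb R:=\add(\omega,\kappa)$ if $\chi=\kappa$. Consider the extensions of $V_1$ by $\mathbb R$ and by $\add(\lambda,\kappa)\times\mathbb R$. Both posets preserve cofinalities, and hence preserve $\square_\lambda$. Both have size at most $\kappa$, so they leave $2^\lambda$ and $2^\kappa$ unchanged. Both force $\lambda^{<\lambda}=\chi$.

$\br$ After forcing with $\add(\lambda,\kappa)\times\mathbb R$, $\osq_\lambda$ holds by Proposition \ref{fromcohen} and Theorem \ref{positive}.

$\br$ After forcing with $\mathbb R$, suppose that $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witnesses $\osq_\lambda$. The set $S:=\{\alpha\mid\otp(C_\alpha)=\omega\}$ meets each $\acc(C_\gamma)$ in at most one point, so it reflects at no ordinal of cofinality $\lambda$. The sets $\{C_\alpha(n+1)\mid n<\omega\}$, for $\alpha\in S$, witness $\clubsuit(S)$. This contradicts Theorem B.
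\end{proof}

\section{Remarks and open problems}
\subsection*{Remarks}
\begin{remark}
Adding $\diamondsuit(\lambda)$ to the hypotheses does not help: a ground model $\diamondsuit(\lambda)$-sequence survives in the model of Theorem B. Only $P_\mu$ adds subsets of $\lambda$. Given a condition and $P_\mu$-names for a set $A\s\lambda$ and a club $D\s\lambda$, put them into a suitable $N$. Obeying a tactic for $P_\mu\cap N$, build a continuous sequence $\langle p_i\mid i<\lambda\rangle$ of extensions of the condition, in which $p_{i+1}$ decides $A\cap i$ and an element of $D$ above $i$. For club many $i$, $p_i$ decides $A\cap i$ and forces $i\in D$. At one of these $i$, the old sequence guesses the decided value.
\end{remark}

\begin{remark}
Question 3 of \cite{rinot} asks whether $\square_\lambda$ always implies the weak form $\osq_\lambda(E^{\lambda^+}_\omega)$ defined there. This principle entails $\clubsuit(S)$ for a non-reflecting set $S$ of ordinals of countable cofinality, so it is easily destroyed by adding $\lambda^{++}$ Cohen reals. Theorem B shows that, for every regular uncountable $\lambda$, it can fail with $\square_\lambda$ and with \gch\ below $\lambda$. The part of that question which concerns singular strong limits of uncountable cofinality is not settled here.
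\end{remark}

\subsection*{Open problems}
Start with \gch\ and $\square_\lambda$, and add $\rho$ Cohen subsets of $\lambda$, where $\rho$ is singular of cofinality $\lambda^+$. By Proposition \ref{fromcohen} and Theorem \ref{positive}, $\osq_\lambda$ holds in the extension, and $2^\lambda=\rho$. Our proof of failure, on the other hand, needs $\cf(2^\lambda)>\lambda^+$.

\begin{q}
Suppose that $\lambda^{<\lambda}\le\cf(2^\lambda)=\lambda^+$. Does $\square_\lambda$ imply $\osq_\lambda$?
\end{q}

The proof of Proposition \ref{fromslalom} uses that $\lambda$ is a limit cardinal.

\begin{q}
Suppose that $2^{\aleph_0}\le\aleph_2$, and that ${}^{\omega_1}\omega_1$ has a dominating family of size $\aleph_2$. Does $\square_{\omega_1}$ imply $\osq_{\omega_1}$?
\end{q}

\end{document}
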